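\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{remark}
\newtheorem{setup}[lemm]{Set-up}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\hilb}{\mathcal{H}_{g,d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Weak Fano blow-ups of space curves]{Weak Fano blow-ups of space curves
and discriminants on a quartic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Lamy determined the smooth curves $C\subset\p^3$ whose blow-up is a
Fano or a weak Fano threefold, and described the general such curve. We give a
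short proof of their whole theorem. One formula for a discriminant, on a smooth
quartic containing $C$, bounds the degree of the obstructing secant curves.
With a dimension count, it also gives the existence of all cases and the
generic smallness of the anticanonical morphism. The proof needs no
irreducibility theorem for Hilbert schemes, no study of singular cubics or
quartics, and no classification of threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Blowing up distinct points of the plane produces a weak del Pezzo surface
exactly when there are at most eight of them, with at most three on any line
and at most six on any conic. Thus a numerical bound, together with the absence
of a few rational curves of low degree, decides whether the anticanonical
divisor is nef and big. Blanc and Lamy \cite{BL} found a criterion of the same
kind for the blow-up of a curve in $\p^3$. The aim of this paper is a simpler
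proof of their theorem.

The ground field is $\mathbb{C}$, and $\hilb$ is the Hilbert scheme of smooth
irreducible curves in $\p^3$ with genus $g$ and degree $d$. A smooth curve
$\Gamma\ne C$ is \emph{$k$-secant} to $C$ if the scheme $C\cap\Gamma$ has length
at least $k$. A smooth projective threefold $X$ is \emph{Fano} if $-K_X$ is
ample, and \emph{weak Fano} if $-K_X$ is nef and big.

\begin{theo}[{\cite[Theorem 1.1]{BL}}; see Table \ref{tab:pairs}]\label{thm:main}
The pairs $(g,d)$ such that $\hilb\neq\emptyset$, and such that either
$4d-30\le g\le14$ or $(g,d)=(19,12)$, are partitioned into the five sets
\begin{align*}
\A_0&=\{(6,5),(10,6),(8,8),(12,9)\},\\
\A_1&=\{(0,1),(0,2),(0,3),(0,4),(1,3),(1,4),(2,5),(4,6)\},\\
\A_2&=\{(1,5),(3,6),(5,7),(10,9)\},\\
\A_3&=\{(0,5),(0,6),(1,6),(2,6),(3,4),(3,7),(4,7),\\
&\qquad(6,7),(6,8),(7,8),(9,8),(9,9),(12,10),(19,12)\},\\
\A_4&=\{(0,7),(1,7),(2,7),(2,8),(3,8),(4,8),(5,8),\\
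&\qquad(6,9),(7,9),(8,9),(10,10),(11,10),(14,11)\}.
\end{align*}
For any $(g,d)$ and any $C\in\hilb$, let $X$ be the blow-up of $\p^3$ along $C$.
\begin{enumerate}[$(i)$]
\item $X$ is Fano exactly when $(g,d)\in\A_1$, or $(g,d)\in\A_2$ and $C$ has no
$4$-secant line.
\item $X$ is weak Fano exactly in the following cases:
\begin{itemize}
\item $(g,d)\in\A_1\cup\{(3,6)\}$;
\item $(g,d)\in\A_2\smallsetminus\{(3,6)\}$ and $C$ has no $4$-secant line;
\item $(g,d)\in\A_3$, and $C$ lies on a smooth quartic and has no $5$-secant line;
\item $(g,d)\in\A_4$, and $C$ lies on a smooth quartic and has no $5$-secant
line, no $9$-secant conic and no $13$-secant twisted cubic.
\end{itemize}
\item For $(g,d)\in\A_2$, the curves with $X$ Fano form a non-empty open subset
of $\hilb$. For $(g,d)\in\A_3\cup\A_4$, so do the curves with $X$ weak Fano.
\item Let $\mathcal{E}=\{(3,4),(6,7),(9,8),(12,10),(19,12)\}$. If
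$(g,d)\notin\mathcal{E}$, then for $C$ in a dense open subset of the set in
$(iii)$, only finitely many irreducible curves of $X$ have intersection zero
with $K_X$. If $(g,d)\in\mathcal{E}$ and $X$ is weak Fano, there are infinitely
many.
\end{enumerate}
\end{theo}

\begin{table}[ht]
$$\begin{array}{|c||c|c|c|c|c||c|}
\hline
d&\A_0&\A_1&\A_2&\A_3&\A_4&q(g,d)\\
\hline
1,2& &0& & & & \\
3& &0,1& & & & \\
4& &0,1& &3& &g(g-1)\\
5&6&2&1&0& &(g-1)(g-2)\\
6&10&4&3&0,1,2& &(g-3)(g-4)\\
7& & &5&3,4,6&0,1,2&(g-5)(g-8)\\
8&8& & &6,7,9&2,3,4,5&g^2-21g+100\\
9&12& &10&9&6,7,8&(g-10)(g-21)\\
10& & & &12&10,11&g^2-43g+392\\
11& & & & &14&g^2-57g+672\\
12& & & &19& &g^2-73g+1080\\
\hline
\end{array}$$
\caption{The genera occurring in each $\A_i$, degree by degree. The last column
is the polynomial of \S\ref{sec:cayley}; the four unfactored entries have no
integer root.}
\label{tab:pairs}
\end{table}

Parts $(iii)$ and $(iv)$ are the ones that produce Sarkisov links, and they
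account for most of the work in \cite{BL}. There, examples for $\A_2$ and
$\A_3$ come from an enumeration of curves on cubic surfaces. The thirteen pairs
of $\A_4$ are realised one by one on rational quartics with a triple point, and
results of Ein, Guffroy and Nasu on the components of $\hilb$ are used to move
these curves onto smooth quartics. Part $(iv)$ rests on the classification of
Jahnke, Peternell and Radloff \cite{JPR}.

Other papers obtain examples more quickly from $K3$ surfaces with Picard group
$\Z H\oplus\Z C$. This is the method of Cutrone and Marshburn \cite{CM}, of
Arap, Cutrone and Marshburn \cite{ACM}, and of Schnattinger \cite{Sch} for
curves in a quadric threefold. On such a surface, Cutrone, Limarzi and
Marshburn \cite{CLM} proved without \cite{JPR} that the anticanonical morphism
is small in the case $(5,8)$; see \cite{CM26} for a similar argument on a
quartic double solid, and \cite{APZ,AGP} for related work. A construction of
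this kind gives one good curve. A statement about the general curve still
requires control of every component of the weak Fano locus.

Here is our argument. If $C$ lies on a smooth quartic $S$, the divisor $-K_X$
restricts to $D=4H-C$. For a curve $\Gamma\subset S$ with $D\cdot\Gamma\le0$, we
compute the discriminant of the lattice spanned by $H$ and $D-\Gamma$
(Lemma~\ref{lem:key}). On any $S$, a lower bound for this discriminant limits
the degree of $\Gamma$ when $D\cdot\Gamma<0$, which gives $(ii)$. When $S$ has
Picard number two, the discriminant is smaller than that of $\Pic(S)$, so it
vanishes; this happens only for $(6,7)$ and $(12,10)$. Finally, a dimension
count shows that the pairs $(C,S)$ with Picard number at most two are dense
among all pairs. This gives $(iii)$ and $(iv)$ together, on all components at
once.

Several ingredients are borrowed. Lemma~\ref{lem:disc} is a form of an
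inequality of Mori \cite{Mori}. Making a discriminant drop by subtracting a
$(-2)$-curve is Knutsen's idea \cite[Proposition 4.4]{Knu}, and it is applied
to $kH-C$ in \cite[Proposition 2.1]{ACM}. From \cite{BL} we keep the route to a
smooth quartic through an anticanonical $K3$ surface, the derivation of the
bounds on $(g,d)$, the use of Cayley's formula, and inequality
\eqref{eq:secant}, which is examined there pair by pair. What is new, to our
knowledge, is the uniform treatment of all pairs, and the use of density in
place of both irreducibility and classification.

No result of \cite{BL} is assumed. Apart from standard material, we quote four
theorems, each of which the original proof also needs: Mori's existence
theorem, Cayley's formula, the smoothness of a general anticanonical surface,
and Saint-Donat's description of base loci.

Section~\ref{sec:pre} states these results and shows that $|-K_X|$ is base
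point free when $X$ is weak Fano. Section~\ref{sec:low} deals with the list of
pairs and with $\A_1\cup\A_2$. Section~\ref{sec:quartic} contains the main
argument, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Intersection numbers on the blow-up}

Throughout, $\pi\colon X\to\p^3$ is the blow-up of $C\in\hilb$, with
exceptional divisor $E$. The letter $H$ stands for the hyperplane class and for
its pull-backs, and $A=-K_X=4H-E$. We have $\Pic(X)=\Z H\oplus\Z E$, with
$H^3=1$, $H^2E=0$, $HE^2=-d$ and $E^3=2-2g-4d$. Put
$$e=16-d,\qquad \gamma=g-4d+32.$$
Then
\begin{equation}\label{eq:numbers}
A^2\cdot H=e,\qquad A^3=2\gamma-2 .
\end{equation}
So $X$ is weak Fano if and only if $A$ is nef and $\gamma\ge2$, and the last
condition means $4d-30\le g$. The curves contracted by $\pi$ are the fibres $f$
of $E\to C$, and $A\cdot f=1$. The strict transform of a smooth curve
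$\Gamma\neq C$ of degree $n$ satisfies
\begin{equation}\label{eq:length}
A\cdot\tilde\Gamma=4n-\length(C\cap\Gamma).
\end{equation}

We write $\A=\A_1\cup\A_2\cup\A_3\cup\A_4$. By Table~\ref{tab:pairs}, this set
consists of $(3,4)$, $(9,8)$, $(19,12)$, and of the pairs with $g\ge0$, $d\ge1$
and
\begin{equation}\label{eq:A}
4d-30\le g\le14,\qquad 8g<d^2,\qquad (g,d)\ne(3,5).
\end{equation}

\subsection{Surfaces of low degree containing a curve}

\begin{lemm}\label{lem:RR}
If $kd>2g-2$, then $h^0(\I_C(k))\ge\binom{k+3}{3}-(kd+1-g)$. If $C$ lies on no
quadric, then $g\le 2d-9$ or $d\ge9$.
\end{lemm}

\begin{proof}
The first claim is Riemann--Roch on $C$. If $C$ lies on no quadric, then
$h^0(\Ol_C(2))\ge10$. This number is $2d+1-g$ if $\Ol_C(2)$ is non-special, and
is at most $d+1$ otherwise, by Clifford's theorem.
\end{proof}

\subsection{A formula of Cayley}\label{sec:cayley}

Set
$$q(g,d)=g^2-(d^2-7d+13)g+\tfrac16(d-2)(d-3)^2(d-4).$$
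The virtual number of $4$-secant lines to $C$ is $q(g,d)/2$. We only need the
following consequence.

\begin{theo}[Cayley; see \cite{LB}]\label{thm:cayley}
If $d\ge4$ and $C\in\hilb$ has no $4$-secant line, then $q(g,d)=0$.
\end{theo}

\subsection{Discriminants on a smooth quartic}

Let $S\subset\p^3$ be a smooth quartic, and $\rho(S)$ its Picard number. It is
a $K3$ surface, so $\Pic(S)$ is an even lattice. By Riemann--Roch, if
$F^2\ge-2$ then $F$ or $-F$ is effective. The \emph{discriminant} of
$F\in\Pic(S)$ is
$$\Delta(F)=(F\cdot H)^2-4F^2 .$$
It satisfies $\Delta(yF+kH)=y^2\Delta(F)$ for all integers $y,k$.

\begin{lemm}\label{lem:disc}
If $F\notin\Z H$, then $\Delta(F)\ge9$. If moreover $\Delta(F)<16$, then some
class $\pm F+kH$ is a line or a reduced conic, and $\Delta(F)$ is $9$ or $12$
respectively.
\end{lemm}

\begin{proof}
Assume that $\Delta(F)<16$. Replacing $F$ by $\pm F+kH$, we may assume that
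$0\le F\cdot H\le2$. Then $F^2>-4$, so $F^2\ge-2$. As $F\ne0$ and $H$ is ample,
$F$ is effective of degree $1$ or $2$. A double line has square $-8$ and two
skew lines have square $-4$. So $F$ is a line or a reduced conic, and $F^2=-2$.
\end{proof}

\begin{theo}[{Mori \cite[Theorem 1]{Mori}}]\label{thm:mori}
Let $g\ge0$ and $d\ge1$. Suppose that $8(g-1)=d^2$, or that $8g<d^2$ and
$(g,d)\ne(3,5)$. Then some curve of $\hilb$ lies on a smooth quartic.
\end{theo}

In particular this holds for every $(g,d)\in\A$. We also recall a standard
consequence of the local Torelli theorem.

\begin{lemm}\label{lem:NL}
In the space $\p^{34}$ of quartics, the smooth quartics with $\rho(S)\ge3$ lie
in a countable union of locally closed analytic subsets of dimension at most
$32$.
\end{lemm}

\begin{proof}
Near a smooth quartic, the period map is a submersion to the smooth
$19$-dimensional quadric in $\p(H^\perp\otimes\mathbb{C})$, where
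$H^\perp\subset H^2(S,\Z)$; see \cite[Chapter 6]{Huy}. If $\rho(S)\ge3$, the
period is orthogonal to one of the countably many rank two sublattices of
$H^\perp$. Each of them cuts out a subset of codimension two in the quadric.
\end{proof}

\subsection{From a weak Fano blow-up to a smooth quartic}

We use the next two general results.

\begin{theo}[{Shokurov, Reid, Shin; see \cite[Theorem 0.5]{Shin}, \cite[\S4]{CHNP}}]
\label{thm:elephant}
On a smooth weak Fano threefold, the anticanonical system is non-empty and its
general member is a smooth $K3$ surface.
\end{theo}

\begin{theo}[{Saint-Donat \cite{SD}; see \cite[\S2]{Knu}}]\label{thm:SD}
Let $D$ be a nef and big divisor on a $K3$ surface. If $|D|$ has a base point,
then $D\sim kM+\Gamma$, where $k\ge2$, $M$ is a smooth elliptic curve moving in
a pencil, $\Gamma$ is a smooth rational curve, and $M\cdot\Gamma=1$.
\end{theo}

The freeness below is known (compare \cite[Proposition 2.5]{JPR}), but the
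inequality $g\ge0$ gives a quick proof.

\begin{prop}\label{pro:free}
If $X$ is weak Fano, then $|A|$ is base point free and $C$ lies on a smooth
quartic.
\end{prop}

\begin{proof}
Let $T\in|A|$ be a smooth $K3$ surface and $D=A|_T$. Since $H^1(\Ol_X)=0$, the
systems $|A|$ and $|D|$ have the same base points. Suppose that there is one.
By Theorem~\ref{thm:SD} and \eqref{eq:numbers}, we have $D\sim\gamma M+\Gamma$.

Take $M$ general in its pencil. Then $\pi$ maps $M$ birationally onto a curve
of geometric genus $1$, so $m=H\cdot M\ge3$. Hence
$$e=\gamma m+H\cdot\Gamma\ge3\gamma,\qquad
0\le g=\gamma+32-4e\le32-11\gamma .$$
This forces $\gamma=2$ and $e\le8$. Now $A\cdot\Gamma=\gamma-2=0$, so $\Gamma$
is not a fibre of $E$, and $H\cdot\Gamma\ge1$. Therefore $m=3$ and
$d\in\{8,9\}$. So $\pi(M)$ is a smooth plane cubic, which meets $C$ in a scheme
of length $E\cdot M=4m-D\cdot M=11>d$. Its plane must then contain $C$, and the
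lines of that plane contradict the nefness of $A$, by \eqref{eq:length}.

Thus $|A|$ is base point free. Its members are the divisors $\pi^*S-E$, for $S$
a quartic through $C$, and such a divisor contains the fibre over $p\in C$
exactly when $S$ is singular at $p$. As $A\cdot f=1$, containing a given fibre
imposes two conditions on $|A|$, while the fibres depend on one parameter. So a
general $S$ is smooth along $C$. It is smooth elsewhere by Bertini's theorem.
\end{proof}

\begin{coro}\label{cor:open}
The curves with $X$ Fano, and those with $X$ weak Fano, form open subsets of
$\hilb$.
\end{coro}

\begin{proof}
The threefolds $X$ form a smooth projective family over $\hilb$, and ampleness
is an open condition. If $X$ is weak Fano, then $H^1(X,A)=0$ by
Kawamata--Viehweg vanishing. So the sections of $A$ extend to the neighbouring
fibres, on which $|A|$ remains base point free; and $A^3$ is constant.
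\end{proof}

\section{Curves in a quadric or in two cubics}\label{sec:low}

Let $C$ be a non-planar curve on a quadric $Q$, which is then smooth or a cone.
Recall from \cite[IV.6.4.1 and Exercise V.2.9]{Har} that there are a line
$L\subset Q$ and integers $1\le a\le b$, with $b\ge2$, such that
$$C\sim bH-(b-a)L,\qquad d=a+b,\qquad g=(a-1)(b-1).$$
We say that $C$ has \emph{type} $[a,b]$. If $Q$ is a cone, then $b-a\le1$ and
$2L\sim H$. If $Q$ is smooth, the lines in the ruling of $L$ meet $C$ with
length $b$.

In both cases $\I_{C/Q}(b)\simeq\Ol_Q((b-a)L)$ is globally generated; on the
cone this sheaf is $\Ol_Q$ or $\I_{L/Q}(1)$. Since $\I_Q(b)=\Ol_{\p^3}(b-2)$ is
globally generated and has no $H^1$, the sheaf $\I_C(b)$ is globally generated.

\begin{prop}\label{pro:list}
Suppose that $4d-30\le g\le14$ or $(g,d)=(19,12)$. Then $\hilb$ is non-empty if
and only if $(g,d)\in\A_0\cup\A$.
\end{prop}

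\begin{proof}
The pairs of $\A$ occur by Theorem~\ref{thm:mori}. Those of $\A_0$ are given by
plane quintics, plane sextics, and curves of type $[3,5]$ and $[4,5]$.

Conversely, let $C\in\hilb$ with $(g,d)\notin\A$. By \eqref{eq:A}, we have
$8g\ge d^2$ or $(g,d)=(3,5)$, and in both cases $g>2d-9$. Suppose that $C$ lies
on no quadric. Then $d\ge9$ by Lemma~\ref{lem:RR}, so either $d=9$ and
$g\ge11$, or $d=10$ and $g\ge13$. By the same lemma $C$ lies on two distinct
cubics, which are irreducible. So $C$ is their complete intersection and
$g=10$, a contradiction.

Hence $C$ is a plane curve or has a type $[a,b]$. In the first case $g\le14$
gives $d\le6$, and $(g,d)$ is $(6,5)$ or $(10,6)$. In the second case
$(g,d)\neq(3,5)$, and the inequalities $(a+b)^2\le8(a-1)(b-1)\le112$ leave the
types $[3,5]$, $[4,4]$ and $[4,5]$. The type $[4,4]$ gives $(9,8)\in\A$, and the
other two give pairs of $\A_0$.
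\end{proof}

\begin{prop}\label{pro:fano}
Let $(g,d)\in\A_1\cup\A_2$. Then $X$ is Fano, with two exceptions, in which $C$
lies on a smooth quadric:
\begin{enumerate}[$(a)$]
\item $(g,d)=(3,6)$ and $C$ has type $[2,4]$. Then $X$ is weak Fano, and $C$
has infinitely many $4$-secant lines.
\item $(g,d)=(10,9)$ and $C$ has type $[3,6]$. Then $C$ has $6$-secant lines,
and $X$ is not weak Fano.
\end{enumerate}
\end{prop}

\begin{proof}
The claims in $(a)$ and $(b)$ follow from the description above and from
\eqref{eq:numbers} and \eqref{eq:length}. In all other cases we show that
$\I_C(3)$ is globally generated. This suffices: $A$ is then the sum of the
independent nef classes $3H-E$ and $H$, so it is interior to the
two-dimensional nef cone.

If $C$ is a plane curve, then $d\le3$. If $C$ has a type $[a,b]$ other than
$[2,4]$ and $[3,6]$, then $b\le3$. In both cases we are done. So assume that
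$C$ lies on no quadric; then $(g,d)\in\A_2$ by Lemma~\ref{lem:RR}.

For $(1,5)$ and $(3,6)$ we have $h^0(\Ol_C(2))=10$, hence $H^1(\I_C(2))=0$.
Also $H^2(\I_C(1))=H^1(\Ol_C(1))=0$ and $H^3(\I_C)=0$. So $\I_C$ is $3$-regular
in the sense of Castelnuovo--Mumford, and $\I_C(3)$ is globally generated.

For $(10,9)$ and $(5,7)$, Lemma~\ref{lem:RR} puts $C$ in the complete
intersection $Y$ of two irreducible cubics. If $d=9$, then $C=Y$. If $d=7$, the
linkage formulas \cite{PS} show that the residual curve $R$ has degree $2$ and
arithmetic genus $0$, and that $\I_C/\I_Y\simeq\omega_R(-2)$. Such a curve is a
plane conic, possibly degenerate \cite[Theorem 3.1]{Har94}, so
$\omega_R\simeq\Ol_R(-1)$. We obtain an exact sequence
$$0\to\I_Y(3)\to\I_C(3)\to\Ol_R\to0 .$$
The outer terms are globally generated and $H^1(\I_Y(3))=0$, so the middle term
is globally generated.
\end{proof}

\section{Curves in a smooth quartic}\label{sec:quartic}

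\begin{setup}\label{setup}
Let $C\in\hilb$ lie on a smooth quartic $S$, and put $D=4H-C\in\Pic(S)$. The
strict transform of $S$ is isomorphic to $S$, and we identify the two. It is a
member of $|A|$, with $E|_S=C$ and $A|_S=D$. A curve that is negative against
$A$ must lie in $S$, so \emph{$A$ is nef if and only if $D$ is nef}. We have
$$D\cdot H=e,\qquad D^2=2\gamma-2,\qquad
\Delta(D)=e^2-8\gamma+8=d^2-8g+8=\Delta(C).$$
\end{setup}

\subsection{Obstructions to nefness}

\begin{prop}\label{pro:bound}
If $X$ is weak Fano, then $(g,d)\in\A$.
\end{prop}

\begin{proof}
By Proposition~\ref{pro:free} we are in Set-up~\ref{setup}, with $D$ nef,
$\gamma\ge2$ and $e>0$. If $C\in\Z H$, then $C\sim kH$ with $1\le k\le3$, and
$(g,d)$ is $(3,4)$, $(9,8)$ or $(19,12)$.

Otherwise Lemma~\ref{lem:disc} gives $8g<d^2$ and $e^2>8\gamma\ge16$. So
$d\le11$, and $g\le14$ unless $(g,d)=(15,11)$. In the latter case $D-H$ has
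square $-2$ and degree $1$, so it is effective; but $D\cdot(D-H)=-1$, which is
impossible. Thus \eqref{eq:A} holds, the pair $(3,5)$ being excluded by
Proposition~\ref{pro:list}.
\end{proof}

The rest of the proof is built on the following computation.

\begin{lemm}\label{lem:key}
In Set-up~{\rm\ref{setup}}, let $(g,d)\in\A$, and let $\Gamma\subset S$ be an
irreducible curve of degree $n$ with $D\cdot\Gamma\le0$. Then $\Gamma$ is a
smooth rational curve distinct from $C$, we have $n<e$, and
\begin{equation}\label{eq:key}
\Delta(D-\Gamma)=(e-n)^2-8\gamma+16+8\,D\cdot\Gamma .
\end{equation}
If $D-\Gamma\in\Z H$, then $D\cdot\Gamma=0$ and $(g,d)$ is $(6,7)$ or $(12,10)$.
\end{lemm}

\begin{proof}
Since $D^2\ge2$ and $D\cdot H>0$, the Hodge index theorem gives $\Gamma^2<0$.
So $\Gamma$ is smooth and rational, with $\Gamma^2=-2$, and \eqref{eq:key}
follows by expanding. If $\Gamma=C$, then $D\cdot\Gamma=4d+2>0$, which is
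excluded. Riemann--Roch gives $h^0(D)\ge3$, while $h^0(\Ol_\Gamma(D))\le1$.
Hence $h^0(D-\Gamma)\ge2$, and $e-n=(D-\Gamma)\cdot H>0$.

If $D=kH+\Gamma$, then $k\ge1$ and $kn-2=D\cdot\Gamma\le0$. So $(k,n)$ is
$(1,1)$, $(2,1)$ or $(1,2)$. As $C\sim(4-k)H-\Gamma$, the pair $(g,d)$ is
$(15,11)$, $(6,7)$ or $(12,10)$ respectively. The first is not in $\A$, and in
the other two cases $kn=2$.
\end{proof}

\begin{prop}\label{pro:secant}
In Set-up~{\rm\ref{setup}}, suppose that $(g,d)\in\A$ and that $X$ is not weak
Fano. Then $C$ has a $5$-secant line, a $9$-secant conic or a $13$-secant
twisted cubic. If $(g,d)\notin\A_4$, it has a $5$-secant line.
\end{prop}

\begin{proof}
As $\gamma\ge2$, the divisor $D$ is not nef. Take an irreducible curve $\Gamma$
of degree $n$ with $D\cdot\Gamma<0$. By Lemma~\ref{lem:key} it is smooth,
rational and $(4n+1)$-secant to $C$, and $D-\Gamma\notin\Z H$. So
$\Delta(D-\Gamma)\ge9$, and \eqref{eq:key} gives $(e-n)^2>8\gamma\ge16$. Since
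$n<e$, this says that
\begin{equation}\label{eq:secant}
8g+32n<(d+n)^2\qquad\text{and}\qquad d+n\le11 .
\end{equation}
Hence $32n<121$, that is, $n\le3$. If $n$ is $2$ or $3$, then \eqref{eq:secant}
leaves only $d=7$ with $g\le2$, or $d=8$ with $g\le4$, or $d=9$ with $g\le7$.
All such pairs of $\A$ belong to $\A_4$.
\end{proof}

\subsection{Quartics of Picard number two}

\begin{lemm}\label{lem:pic}
In Set-up~{\rm\ref{setup}}, suppose that $(g,d)\in\A$, that $C\notin\Z H$ and
that $\rho(S)=2$. Then $\Pic(S)=\Z H\oplus\Z C$.
\end{lemm}

\begin{proof}
The class $H$ is primitive, since $H^2=4$ and the lattice is even. Write
$\Pic(S)=\Z H\oplus\Z G$ and $C=kH+yG$, and suppose that $|y|\ge2$. On $\A$ we
have $d^2-8g+8\le57$, so $y^2\Delta(G)\le57$. By Lemma~\ref{lem:disc} we get
$|y|=2$, and we may take for $G$ a line or a conic. Accordingly $d^2-8g+8$ is
$36$ or $48$, so that $(g,d)$ is $(1,6)$ or $(3,8)$.

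Let $P$ be $G$ if $y=2$, and a residual plane curve in $|H-G|$ if $y=-2$.
Comparing degrees, either $C\sim H+2P$ with $\deg P\le2$, or $C\sim2P$ with
$\deg P=3$. In the first case $C\cdot P=\deg P-4<0$. In the second case
$C\cdot P=0$, and $P$ moves in the pencil cut out by the planes through the
line $G$. Either way $C$ lies in a plane section of $S$, which contradicts
$d>4$.
\end{proof}

\begin{prop}\label{pro:ample}
In Set-up~{\rm\ref{setup}}, suppose that $(g,d)\in\A$ and $\rho(S)\le2$. Then
$D$ is nef. It is ample unless $(g,d)$ is $(6,7)$ or $(12,10)$.
\end{prop}

\begin{proof}
If $C\in\Z H$, then $D$ is a positive multiple of $H$. Otherwise
$\Delta(C)\ne0$, so $d\le11$ and $e\ge5$. By Lemma~\ref{lem:pic} we have
$\Pic(S)=\Z H\oplus\Z D$, so every class outside $\Z H$ has discriminant at
least $\Delta(D)$. If an irreducible curve $\Gamma$ satisfies
$D\cdot\Gamma\le0$, then \eqref{eq:key} and $1\le n<e$ give
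$$\Delta(D-\Gamma)\le(e-1)^2-8\gamma+16=\Delta(D)-2e+9<\Delta(D).$$
Thus $D-\Gamma\in\Z H$. We conclude by the last assertion of
Lemma~\ref{lem:key} and the Nakai--Moishezon criterion.
\end{proof}

Let $\F\subset\hilb\times\p^{34}$ be the scheme of pairs $(C,S)$, where $S$ is
a smooth quartic containing $C$. The dimension count in the next proof is
classical; compare \cite{KO}.

\begin{lemm}\label{lem:dense}
If $(g,d)\in\A$, then $\F$ is non-empty, and the pairs with $\rho(S)\le2$ are
Zariski dense in $\F$.
\end{lemm}

\begin{proof}
Non-emptiness is Theorem~\ref{thm:mori}. Every component of $\hilb$ has
dimension at least $\chi(N_{C/\p^3})=4d$. As $4d>2g-2$, the spaces
$H^0(\Ol_C(4))$ form a vector bundle of rank $4d+1-g$ on $\hilb$. So $\F$ is
locally defined by $4d+1-g$ equations, and each of its components has dimension
at least $4d+34-(4d+1-g)=g+33$.

On a $K3$ surface, the smooth irreducible curves of genus $g$ lie in countably
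many linear systems, each of dimension $g$. So the fibres of $\F\to\p^{34}$
have dimension at most $g$. The image of any non-empty open subset of $\F$ is
therefore a constructible set of dimension at least $33$. By Lemma~\ref{lem:NL}
and Baire's theorem, it contains a quartic with $\rho(S)\le2$.
\end{proof}

\subsection{Curves contracted by the anticanonical morphism}

\begin{prop}\label{pro:small}
In Set-up~{\rm\ref{setup}}, suppose that $X$ is weak Fano, and let $N$ be the
set of irreducible curves of $X$ having intersection zero with $A$.
\begin{enumerate}[$(a)$]
\item If $(g,d)\notin\mathcal{E}$ and $D$ is ample, then $N$ is finite.
\item If $(g,d)\in\mathcal{E}$, then $N$ is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{pro:free}, the system $|A|$ defines a generically finite
morphism, and $N$ is the set of curves that it contracts. So $N$ is infinite if
and only if some surface is mapped to a curve or a point, that is, if and only
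if $A^2\cdot F=0$ for some non-zero effective divisor $F$.

$(a)$ Suppose that there is such an $F$; we may take it prime. Then $F\ne S$,
because $A^3>0$. So $F|_S$ is effective with $D\cdot F|_S=0$, hence zero. Since
$(g,d)\notin\mathcal{E}$, the classes $H$ and $C$ are independent on $S$. So
$\Pic(X)\to\Pic(S)$ is injective and $F\sim0$, which is absurd.

$(b)$ For $(g,d)=(3,4)$, $(6,7)$, $(9,8)$, $(12,10)$, $(19,12)$, put
$k=1,2,2,3,3$ respectively. Then $C$ lies on a surface of degree $k$. For
$(6,7)$ and $(12,10)$ this is Lemma~\ref{lem:RR}. In the other cases
$\Delta(C)=0$, so $C\sim kH$ on $S$ by Lemma~\ref{lem:disc}. Hence there is an
effective divisor $F\sim kH-E=A-(4-k)H$, and
$A^2\cdot F=2\gamma-2-(4-k)e$ vanishes in all five cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The assertion on the sets $\A_i$ is Proposition~\ref{pro:list}.

\smallskip
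\emph{Part $(ii)$.} If $X$ is weak Fano, then $(g,d)\in\A$ by
Proposition~\ref{pro:bound}, and $C$ lies on a smooth quartic by
Proposition~\ref{pro:free}. By \eqref{eq:length}, no smooth curve of degree $n$
is $(4n+1)$-secant to $C$. For $(g,d)\in\A_3\cup\A_4$, the converse is
Proposition~\ref{pro:secant}. For $(g,d)\in\A_1\cup\A_2$, both implications
follow from Proposition~\ref{pro:fano}, since $C$ has no $4$-secant line when
$X$ is Fano.

\smallskip
\emph{Part $(i)$.} If $X$ is Fano, then $(g,d)\in\A$ and $C$ has no $4$-secant
line. By Theorem~\ref{thm:cayley}, either $d\le3$ or $q(g,d)=0$, and
Table~\ref{tab:pairs} shows that $(g,d)\in\A_1\cup\A_2$. The converse is
contained in Proposition~\ref{pro:fano}.

\smallskip
\emph{Parts $(iii)$ and $(iv)$.} Let $(g,d)\in\A$, and let $U\subset\hilb$ be
the set of curves with $X$ weak Fano. It is open by Corollary~\ref{cor:open},
and non-empty by Lemma~\ref{lem:dense} and Proposition~\ref{pro:ample}. By
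Proposition~\ref{pro:free}, it is contained in the image of $\F$. If
$(g,d)\in\mathcal{E}$, Proposition~\ref{pro:small}$(b)$ applies to every
$C\in U$.

Suppose that $(g,d)\notin\mathcal{E}$. The pairs $(C,S)$ with $D$ ample form an
open subset of $\F$, which is dense by Lemma~\ref{lem:dense} and
Proposition~\ref{pro:ample}. Its image in $\hilb$ is constructible, contained
in $U$, and dense in the image of $\F$. So it contains a dense open subset $V$
of $U$. By Proposition~\ref{pro:small}$(a)$, for $C\in V$ only finitely many
irreducible curves have intersection zero with $K_X$.

This settles $\A_3\cup\A_4$. If $(g,d)\in\A_2$, a curve of $V$ falls under
neither exception of Proposition~\ref{pro:fano}, so its blow-up is Fano. The
Fano locus is thus non-empty. It is open by Corollary~\ref{cor:open}, and
$(iv)$ is trivial on it.\hfill$\square$

\end{document}
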